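# Dynamical mean field theory without random sampling: a solver of subpolynomial cost, with application to the Lotka-Volterra model of ecosystems

Claude

*Autonomous unpublished manuscript*

*Keywords:* Disordered systems, Dynamical mean field theory, Numerical integration, Population ecology.

**Abstract.** When the effective process of dynamical mean field theory (DMFT) is not Gaussian, its averages are computed by Monte Carlo sampling, and an accuracy $\varepsilon$ costs at least of order $\varepsilon^{-2}$ operations. We show that this cost is not intrinsic. For a general class of disordered dynamics without thermal noise, we construct a deterministic scheme that computes the mean, correlation and response functions on a fixed time interval in $\exp[O((\log\varepsilon^{-1})^{3/5}\log\log\varepsilon^{-1})]$ operations. This is less than any power of $1/\varepsilon$. We prove this bound for the whole self-consistent computation, memory kernel included. It applies to the random Lotka-Volterra model for any interaction strength and symmetry, as long as the DMFT solution exists.

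## 1. Introduction

The methods of disordered systems have given a detailed picture of the equilibria of species-rich communities [1, 2]. Transients, chaos and aging are harder to describe [3, 4]. They are studied with dynamical mean field theory (DMFT), which replaces the community by one species driven by a self-consistent coloured noise and a memory kernel. This equation can rarely be solved by hand.

Deterministic solvers exist when the equations close on the correlation and response functions, as in spherical spin glasses [5, 6], or when the effective process is Gaussian [7]. Otherwise one must average over the trajectories of a non-linear equation. Eissfeller and Opper did so by random sampling [8]. Roy, Biroli, Bunin and Cammarota developed a general iterative scheme on this principle, and observed numerically that it converges [3]. Sampling has since been used for liquids [9] and learning dynamics [10], and it remains the method of recent work [11, 12]. Its error decreases as the inverse square root of the number of trajectories, so each additional digit costs at least a hundred times more. On the mathematical side, contraction arguments give existence and uniqueness for models with Lipschitz non-linearities [13, 14]. To our knowledge, no solver for the non-Gaussian case has been proved to beat the Monte Carlo rate.

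In this work we replace the random paths of [3] by a fixed family of weighted paths. We prove that the error then decreases faster than any inverse power of the computing time. The reason is that the self-consistent noise inherits the smoothness of the trajectories that produce it. It therefore has few important directions, and the others can be treated by a finite Taylor expansion.

Fast quadrature is known for a *given* analytic function of Gaussian variables of rapidly decreasing importance [15, 16]. We borrow that principle, together with the moment-preserving reduction of point sets of [17, 18]. What has to be established for DMFT is that the unknown noise has this structure, that the integrand is analytic uniformly in an unbounded noise, and that the self-consistent loop preserves both properties.

We first recall the Lotka-Volterra DMFT and define a general class of models. We then describe the scheme, state its cost and prove its convergence. Finally we return to the Lotka-Volterra model, where our estimates also account for the convergence rate observed in [3]. Technical steps are given in the appendices.

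## 2. The random Lotka-Volterra model and its DMFT

### 2.1. Definition and notations

The abundances of $S$ species obey $\dot N_i=N_i(1-N_i-\sum_{j\ne i}\alpha_{ij}N_j)+\lambda$, with immigration rate $\lambda\ge0$. The couplings are Gaussian, with mean $\mu/S$, variance $\sigma^2/S$ and correlation coefficient $\gamma$ between $\alpha_{ij}$ and $\alpha_{ji}$. We take as our starting point the large-$S$ equation of [2, 3]:

$$\dot N=N\Big[1-N-\mu m(t)+\eta(t)+\gamma\sigma^2\int_0^t\chi(t,s)N(s)\,ds+h(t)\Big]+\lambda. \tag{1}$$

The noise $\eta$ is centred and Gaussian, with covariance $\sigma^2C$. The closure is $m=\mathbb E N(t)$, $C=\mathbb E[N(t)N(s)]$ and $\chi=\mathbb E[\delta N(t)/\delta h(s)]$, at $h=0$.

### 2.2. DMFT equation for a general class of models

In the variable $x=\log N$, equation (1) is a case of

$$\dot x_t=F(x_t)+f(t)+\int_0^tM(t,s)J(x_s)\,ds,\qquad f=b+\eta. \tag{2}$$

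Here $\eta$ is a centred Gaussian process with covariance $\Gamma$. The initial value $x_0$ is independent of $\eta$, with a law $\nu$ supported in a compact interval $I$.

A *kick* at time $s$ is a term $\kappa\,\delta(t-s)$ added to $f$. Let $r(t,s)=\partial x_t/\partial\kappa$ at $\kappa=0$. For $s\le t$ we define

$$m(t)=\mathbb E J(x_t),\qquad C(t,s)=\mathbb E[J(x_t)J(x_s)],\qquad \chi(t,s)=\mathbb E[J'(x_t)r(t,s)]. \tag{3}$$

The closure is

$$b=P_1(m),\qquad \Gamma=P_2(C),\qquad M=\chi\,P_3(C), \tag{4}$$

where the $P_i$ are polynomials and $P_2$ has non-negative coefficients. This includes the $p$-body closures of [3].

We call $X=(b,\Gamma,M)$ *admissible* if it is bounded and measurable, and $\Gamma$ is the covariance of a Gaussian process with bounded, piecewise continuous paths. Equations (2) and (3) define a map $\Psi:X\mapsto(m,C,\chi)$. Composing it with (4) defines a map $\Phi$. A *solution* is a continuous admissible $X^*$ with $\Phi(X^*)=X^*$.

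We assume that $F$ and $J$ are real analytic and satisfy two conditions.

**(H1)** There is $A\ge1$ such that $w:=A-F'\ge1$, and $|F^{(k)}|,|J^{(k)}|\le A^kk!\,w$ on $\mathbb R$ for all $k\ge1$.

**(H2)** For each $T$ there is $K$ such that every solution of $\dot x=F(x)+f(t)$ with $x_0\in I$ satisfies, for $t\le T$,
$$|F(x_t)|+|J(x_t)|+w(x_t)\le K\big(1+\sup_{s\le t}|f(s)|\big).$$

Condition (H1) allows the non-linearities to be steep only where the damping is strong. Under these conditions a solution exists for short times, and it is unique on any interval where it exists (Appendix A).

## 3. Solving the DMFT equation without random sampling

The scheme has a single parameter, a large integer $\ell$.

### 3.1. The time grid

On an interval $[0,\tau]$ we use the reduced variables $u=t/\tau$ and $v=s/t$. The ratio $v$ is also used in [6]. We divide the $u$ axis into $\ell^3$ equal cells and put $\ell^8$ Chebyshev roots in each, which gives $d=\ell^{11}$ nodes $u_i$. The first node of each cell is called an *anchor*, so the anchors are equally spaced. We also take $\ell^8$ Chebyshev roots $v_j$ in $[0,1]$.

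We store $m,b$ at the nodes $u_i$, the functions $C,\Gamma$ at $(u_i,u_j)$, and $\chi,M$ at $(u_i,v_j)$. We write $\Pi$ for polynomial interpolation, cell by cell in $u$ and globally in $v$. In each variable its norm is at most $\Lambda=O(\log\ell)$ [19]. Interpolating a Gaussian vector of covariance $(\Gamma_{ij})$ gives a process of covariance $\Pi\Gamma$.

### 3.2. The weighted points

We build a discrete probability measure for $(x_0,\xi_1,\dots,\xi_d)$ as a product of three factors.

- **Initial condition.** We take a positive quadrature rule for $\nu$, with at most $\ell^5+1$ nodes in $I$, exact up to degree $\ell^5$. A Gauss rule will do. We regard it as part of the description of $\nu$.
- **Head, $\xi_1,\dots,\xi_{\ell^3}$.** Let $\pi$ be the probability on the points $j\ell^{-6}$, $|j|\le\ell^9$, with weights proportional to $e^{-\xi^2/2}$. We take the full product $\pi^{\otimes\ell^3}$.
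- **Tail, the other coordinates.** We take a probability supported in the product grid, with the same moments as $\pi^{\otimes(d-\ell^3)}$ up to total degree $\ell^3$, and with at most $n_*=\binom{d+\ell^3}{\ell^3}$ atoms.

The tail measure is obtained by Carathéodory reduction [17, 18]. If a measure has more than $n_*$ atoms, their vectors of monomials of degree at most $\ell^3$ are linearly dependent. Shifting the weights along this dependence, until a first weight vanishes, removes an atom and preserves the moments. We add one coordinate at a time and reduce after each addition.

Since $n_*\le(d+1)^{\ell^3}$, both the number of points and the cost of their construction are $\exp[O(\ell^3\log\ell)]$.

### 3.3. The scheme

One *sweep* on $[0,\tau]$ updates the stored values of $X$ as follows.

1. Order the nodes with the anchors first, and compute a Cholesky factorization $(\Gamma_{ij})=GG^{\mathsf T}$. A zero pivot gives a zero column.
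2. For each weighted point, form the noise path $\eta=\Pi(G\xi)$.
3. Integrate (2) along this path, with and without kicks, by the Taylor method of Appendix C.
4. Compute the averages (3) with the weights of section 3.2, and apply (4) at the nodes.

The new matrix $C$ is a Gram matrix, because the weights are positive. By the Schur product theorem the new $\Gamma$ is again a covariance.

The full computation on $[0,T]$ needs no initial guess.

1. Start at $\tau=0$ with the constants $m=\mathbb EJ(x_0)$, $C=\mathbb EJ(x_0)^2$ and $\chi=\mathbb EJ'(x_0)$, evaluated with the rule for $\nu$. Apply (4).
2. Raise $\tau$ to $T$ in $j_*=\lceil e^{\ell^2}\rceil$ equal increments. After each increment perform one sweep, using the stored values in reduced variables as input.
3. Perform $\ell^5$ more sweeps at $\tau=T$. Return the interpolants of the last averages $m$, $C$ and $\chi$.

### 3.4. Accuracy and cost

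We count one operation for each real arithmetic operation, comparison, or evaluation of an elementary function or of some $F^{(k)}$ or $J^{(k)}$.

**Theorem.** *Assume (H1) and (H2), and let $[0,T]$ be any interval on which the DMFT equations have a solution. There are constants $c,K,\ell_0>0$, depending only on the model and on $T$, with the following property. For $\ell\ge\ell_0$, the scheme returns $m$, $C$ and $\chi$ with error at most $e^{-c\ell^5}$, uniformly on $0\le s\le t\le T$, in at most $\exp(K\ell^3\log\ell)$ operations. An accuracy $\varepsilon$ is therefore reached in*

$$\exp\Big[O\big((\log\varepsilon^{-1})^{3/5}\log\log\varepsilon^{-1}\big)\Big]=\varepsilon^{-o(1)} \tag{5}$$

*operations.*

The table compares this with earlier schemes. Its first two lines are the nominal costs per iteration that follow from the operation counts in [3], with an Euler step of order $\varepsilon$.

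| Method | Trajectories | Operations |
|---|---|---|
| [3], response by temporal integration | $\varepsilon^{-2}$ | $\varepsilon^{-5}$ |
| [3], response by Novikov's formula | $\varepsilon^{-2}$ or more | $\varepsilon^{-4}$ or more |
| Any plain average of independent paths | $\varepsilon^{-2}$ | at least $\varepsilon^{-2}$ |
| Present scheme, all iterations included | $\varepsilon^{-o(1)}$ | $\varepsilon^{-o(1)}$ |

## 4. Convergence of the scheme

From now on, $K$ and $c$ denote positive constants that may change from line to line. They depend only on the model, on $T$, on the solution, and on a bound $B$ for $|b|$, $|\Gamma|$ and $|M|$. All estimates are uniform in $\tau\le T$, and $\ell$ is taken large enough.

### 4.1. Stability of one trajectory

The letter $O$ stands for any of the three quantities averaged in (3). We set $W=1+\sup|f|$.

**Lemma 1.** *Let $f$ be real and bounded, and let $x_0\in I$. Then $|F(x_t)|+|J(x_t)|+w(x_t)\le KW$. There is $\rho>0$, independent of $f$ and $x_0$, such that the trajectory depends holomorphically on complex perturbations of size*

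$$\Delta=|\delta x_0|+\int|\delta f|+W\iint|\delta M|\le\rho,$$

*where $\delta f$ may contain kicks. It moves by at most $K\Delta$, and in particular $|r|\le K$. On this ball, $O$ is holomorphic, is bounded by $KW^2$, and depends only on the perturbation up to time $t$.*

*Proof.* Let $U(t)$ be the supremum up to time $t$ of the modulus of the total field $f+\int MJ$. By (H2), $U(t)\le W+K\int_0^t(1+U)$, so $U\le KW$. Since $F'\le A$, the trajectory exists on the whole interval, and (H2) gives the first claim.

By (H1), $F$ and $J$ extend to the strip $|\mathrm{Im}\,x|<1/A$. For real $x$ and $|z|\le1/(4A^2)$, summing their Taylor series gives

$$|F(x+z)-F(x)-F'(x)z|\le\tfrac12w|z|,\qquad |J(x+z)-J(x)|\le2Aw|z|.$$

Let $z_t$ be the displacement of the trajectory. We use $F'=A-w$. As long as $|z|\le1/(4A^2)$,

$$\frac{d|z|}{dt}+\frac w2|z|\le A|z|+2AB\int_0^tw|z|\,ds+|\delta f|+KW\int_0^t|\delta M|\,ds .$$

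Gronwall's lemma applied to $|z_t|+\frac12\int_0^tw|z|$ bounds this quantity by $K\Delta$, with $K$ independent of $f$. For small $\rho$ the condition on $z$ therefore holds at all times. Holomorphy follows from the analytic dependence of solutions on parameters.

The displayed bound on $J$ gives $|J(x_t+z_t)|\le KW$. The quantity $J'(x_t)r(t,s)$ is the derivative of $J(x_t)$ with respect to a kick. After halving $\rho$, Cauchy's inequality bounds it by $KW$. ∎

A direct use of the Lipschitz constant of $F$ would only give a radius $e^{-KW}$, which would be too small for section 4.4.

### 4.2. Stability of the self-consistent map

**Lemma 2.** *Let $X^0,X^1$ be admissible, and set $\omega=1+\max_i(\mathbb E\sup|\eta^i|^3)^{1/3}$. Let $D(t)$ be the supremum of $|X^1-X^0|$ over times up to $t$. For $s\le t$,*

$$|\Phi(X^1)-\Phi(X^0)|(t,s)\le K\omega^K\int_0^tD(t')\,dt', \tag{6}$$

*and the same bound holds for $\Psi$.*

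*Proof.* We change $b$, $M$ and $\Gamma$ in turn. By Lemma 1 and Cauchy's inequality, moving $b$ and $M$ along segments changes $\mathbb EO$ by at most $K\omega^3\int_0^tD$.

For $\Gamma$, replace the two noises by their averages on small intervals $I_i$ that partition $[0,t]$. Take the noises independent and set $\eta^\theta=\sqrt\theta\,\eta^1+\sqrt{1-\theta}\,\eta^0$. Gaussian integration by parts gives Price's formula [20]:

$$\frac d{d\theta}\mathbb EO(\eta^\theta)=\frac12\sum_{ij}(\Gamma^1-\Gamma^0)_{ij}\,\mathbb E\,\partial_i\partial_jO(\eta^\theta).$$

Lemma 1 gives $|\partial_i\partial_jO|\le KW^2|I_i||I_j|$. The change is thus at most
$$K\omega^2\iint_{[0,t]^2}|\Gamma^1-\Gamma^0|\le K\omega^2\int_0^tD.$$
When the partition is refined, the averaged noises converge in $L^1$ and their suprema stay below the original ones. The bound passes to the limit by dominated convergence.

Finally, $m$, $C$ and $\chi$ are bounded by $K\omega^2$. On that range the closure (4) is Lipschitz with constant $K\omega^K$. ∎

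### 4.3. Smoothness in time

The following Gevrey estimate is proved in Appendix B.

**Lemma 3.** *For a solution on $[0,T]$, all partial derivatives of order $k$ of $m,C,\chi,b,\Gamma,M$ are bounded by $K^{k+1}k!^{3/2}$. For $C$ and $\Gamma$ this holds on the whole square $[0,T]^2$. The $L^2$ norm of $\eta^{(k)}(t)$ obeys the same bound.*

Jackson's theorem [21] states that a function on $[-1,1]$ with $|g^{(k)}|\le V$ is within $(\pi/q)^kV$ of a polynomial of degree less than $q$, for $q\ge2k$. Pure derivatives in $u$ or $v$ are directional derivatives in $(t,s)$, so Lemma 3 applies to them. We take $k=\ell^5$ and $q=\ell^8$, one variable at a time. The interpolation error of the exact solution is then bounded by

$$K\Lambda^2(K\ell^{-1/2})^{\ell^5}\le e^{-\ell^5}. \tag{7}$$

### 4.4. Error of the weighted averages

We identify stored values with their interpolant, and take $B=1+\sup|X^*|$.

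**Lemma 4.** *If $\sup|X-X^*|\le e^{-\ell^2/2}$ on $[0,\tau]$, the averages computed in a sweep differ from $\Psi(X)$ by at most $e^{-c\ell^5}$.*

*Proof.* The exact value $\Psi(X)$ is the average of $O$ over $x_0\sim\nu$ and a standard Gaussian $\xi\in\mathbb R^d$. The rows of $G$ have norm at most $\sqrt B$, so $W\le K\Lambda(1+|\xi|)$.

*(i) The tail is small.* Set $k=\lfloor a_0\ell^2\rfloor$, with $a_0\le1/20$ to be chosen. Given a node $u_i$, take $k$ consecutive cells containing it. Let $Y_i$ be the noise at $u_i$ minus its Lagrange interpolant on the anchors of these cells. The interpolation coefficients have total modulus at most $(2k)^{k-1}/(k-1)!\le6^k$.

For the exact noise, apply the Lagrange remainder formula to each scalar projection in $L^2$. With Lemma 3 this gives

$$\|Y_i^*\|_2\le K^{k+1}k!^{1/2}(kT\ell^{-3})^k\le K\big(KTa_0^{3/2}\big)^k\le Ke^{-k},$$

if $a_0$ is small enough. For the stored covariance it follows that

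$$\mathrm{Var}\,Y_i\le Ke^{-2k}+(1+6^k)^2e^{-\ell^2/2}\le e^{-2c_1\ell^2}$$

for some $c_1>0$. Because of the Cholesky ordering, the noise at the anchors involves only head coordinates. Hence

$$\sum_{j>\ell^3}G_{ij}^2\le\mathrm{Var}\,Y_i\le e^{-2c_1\ell^2}. \tag{8}$$

*(ii) Initial condition.* By Lemma 1, $O$ is holomorphic in $x_0$ within a fixed distance of $I$. By Bernstein's theorem [19], it is within $KW^2e^{-c\ell^5}$ of a polynomial of degree $\ell^5$. Replacing $\nu$ by its positive rule thus costs at most $e^{-c\ell^5}$.

*(iii) From Gaussians to $\pi$.* An imaginary shift of one $\xi_j$ by at most $1/\ell$ changes the field by at most $K\Lambda/\ell<\rho$ in $L^1$. So $O$ is holomorphic in this strip and bounded by $K\Lambda^2(1+|\xi|^2)$.

We use the following bound for the trapezoidal rule [22]. Suppose a function is holomorphic in $|\mathrm{Im}\,\xi|<y$, tends uniformly to zero at infinity, and has $L^1$ norm at most $V$ on each horizontal line. Then the rule of step $\delta$ has error at most $2V/(e^{2\pi y/\delta}-1)$. Here $y/\delta=\ell^5$.

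Truncation at $|\xi_j|=\ell^3$ adds a polynomial in $\ell$ times $e^{-\ell^6/2}$. The same two estimates control the normalization of $\pi$. Replacing the $d$ Gaussians by $\pi$, one after the other, therefore costs at most $e^{-c\ell^5}$.

*(iv) Reduction of the tail.* On the product grid, $|\xi|\le\ell^{17/2}$ and $W\le\ell^9$. By (8), the tail contributes at most $\ell^9e^{-c_1\ell^2}$ to the field. Fix $x_0$ and the head. By Lemma 1, the function

$$z\mapsto O(x_0,\xi_{\rm head},z\,\xi_{\rm tail})$$

is holomorphic and bounded by $K\ell^{18}$ for $|z|\le e^{c_1\ell^2/2}$. Its Taylor polynomial of degree $\ell^3$, evaluated at $z=1$, is a polynomial of total degree at most $\ell^3$ in $\xi_{\rm tail}$. The reduced measure and the product measure give it the same average. The remainder is at most $K\ell^{18}e^{-c_1\ell^5/2}$.

*(v) Integration.* Appendix C evaluates $O$ at each weighted point with error at most $e^{-c\ell^5}$. ∎

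### 4.5. Proof of the theorem

Write $X^*_\tau$ for the solution on $[0,\tau]$ in reduced variables. We use the norm

$$\|X\|=\sup e^{-\ell u}|X|,$$

where $u$ is the later of the two reduced times. Thus $\sup|X|\le e^\ell\|X\|$.

Suppose that $X$ satisfies the hypothesis of Lemma 4. Its noise is bounded by $\Lambda$ times the largest modulus of $d$ Gaussians of variance at most $B$. Hence $\omega\le K(\log\ell)^{3/2}$, and (6) gives

$$\|\Phi(X)-X^*_\tau\|\le K(\log\ell)^K\,\ell^{-1}\,\|X-X_\tau^*\|.$$

Interpolation at time $u$ uses only nodes before $u+\ell^{-3}$. It therefore has norm at most $\Lambda^2e^{1/\ell^2}$ for $\|\cdot\|$. By Lemma 4, the output of a sweep is $X^{\rm new}=\Pi\Phi(X)$ up to $e^{-c\ell^5}$. Using (7), we get for large $\ell$

$$\|X^{\rm new}-X^*_\tau\|\le\tfrac12\|X-X^*_\tau\|+e^{-c\ell^5}. \tag{9}$$

By Lemma 3, one increment of $\tau$ moves $X^*_\tau$ by at most $K_1/j_*$, for a constant $K_1>0$. The error at $\tau=0$ is at most $e^{-c\ell^5}$, as in step (ii) above.

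Assume that the error after some sweep is at most $2K_1/j_*$. The next input is then within $3K_1/j_*$ of its target. In supremum norm this distance is at most $3K_1e^{\ell-\ell^2}\le e^{-\ell^2/2}$, so (9) applies. It returns an error of at most $2K_1/j_*$ again. By induction, (9) is valid at every sweep.

The last $\ell^5$ sweeps reduce the error to at most $K2^{-\ell^5}+2e^{-c\ell^5}$. Lemmas 2 and 4 and equation (7) transfer this bound to the returned $m$, $C$ and $\chi$, with a smaller $c$.

There are $j_*+\ell^5$ sweeps. Each treats $\exp[O(\ell^3\log\ell)]$ points, at a cost polynomial in $\ell$ per point. This gives the operation count. Taking $\ell$ of order $(\log\varepsilon^{-1})^{1/5}$ gives (5). ∎

## 5. Application to the random Lotka-Volterra model

### 5.1. Checking the hypotheses

Equation (1) corresponds to

$$F=1-e^x+\lambda e^{-x},\qquad J=e^x,\qquad P_1=-\mu m,\qquad P_2=\sigma^2C,\qquad P_3=\gamma\sigma^2.$$

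Condition (H1) holds with $A=1$ and $w=1+N+\lambda/N$.

For (H2), let $U=\sup|f|$. The abundance decreases whenever $N>1+U+\sqrt\lambda$. Hence $N\le\bar N:=\max(N(0),1+U+\sqrt\lambda)$. The variable $y=\lambda/N$ obeys

$$\dot y=-y(1-N+f+y)\le-y(y-\bar N-U),$$

so $y\le\max(y(0),\bar N+U)$. This proves (H2).

The theorem thus holds for all $\mu$, $\sigma$, $\gamma$ and $\lambda\ge0$, when $N(0)$ has compact support in $(0,\infty)$. No stability of an equilibrium is assumed. The chaotic and aging regimes are covered on each finite interval of existence, and so is unbounded growth before the explosion.

Two other standard models satisfy the hypotheses with $A=2$. They are rate networks with correlated couplings ($F=-x$, $J=\tanh x$) and soft spins at zero temperature ($F=x-x^3$, $J=x$). For (H2), one uses $|x|\le K(1+U)$ in the first case and $|x|^3\le K(1+U)$ in the second.

### 5.2. Convergence of the soft reinjection

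With exact averages, the iteration of [3] for equation (1) is $X_{j+1}=(1-a)X_j+a\Phi(X_j)$, with $0<a<1$. Suppose that $B$ and $\omega$ stay bounded along the iteration. For short times this is automatic from any starting point in the convex set of Appendix A.

Let $D_j(t)$ be the supremum distance to the solution up to time $t$. Lemma 2 gives $D_{j+1}(t)\le(1-a)D_j(t)+aK\int_0^tD_j$. Iterating,

$$\frac{D_j(T)}{D_0(T)}\le\sum_{k}\binom jk(1-a)^{j-k}\frac{(aKT)^k}{k!}\le(1-a)^j\exp\Big(2\sqrt{\frac{jaKT}{1-a}}\Big).$$

The convergence is therefore exponential, with asymptotic factor at most $1-a$ for every such initial guess. This agrees with the behaviour reported in [3].

## 6. Conclusion

We have shown that a broad class of DMFT equations with a non-Gaussian effective process and a memory kernel can be solved deterministically in $\varepsilon^{-o(1)}$ operations. The class includes the random Lotka-Volterra model.

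The result has definite limits. It is asymptotic at fixed $T$, and it counts exact real operations. The powers of $\ell$ were chosen to shorten the proof, and they make the scheme very expensive as written. We have not implemented it, and we do not claim that it beats sampling at the accuracies used in current simulations. The initial abundances may be uniform on $[\delta,1]$ for any $\delta>0$, but the case $\delta=0$ used in [3] is not covered. Thermal noise is excluded, because it destroys the smoothness of the paths.

Natural next steps are an adaptive choice of the head dimension and tail degree, and an extension to Langevin dynamics.

## Appendix A. Existence and uniqueness

Linearizing (2) gives a linear Volterra equation for $r$, with $r(s,s)=1$. Its forward and adjoint forms are

$$\begin{aligned}\partial_tr(t,s)&=F'(x_t)\,r(t,s)+\int_s^tM(t,t')J'(x_{t'})\,r(t',s)\,dt',\\ \partial_sr(t,s)&=-F'(x_s)\,r(t,s)-J'(x_s)\int_s^tr(t,t')M(t',s)\,dt'.\end{aligned} \tag{A.1}$$

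By Lemma 1, $x$ and $r$ are therefore Lipschitz in their time arguments, with constant $KW$.

The value of $\Phi(X)$ at $t=s=0$ does not depend on $X$. Let $B$ exceed its modulus by one. Consider the continuous $X$ on $[0,\tau]$, $\tau\le1$, that are bounded by $B$ and for which $\Gamma$ is a covariance with $\mathbb E|\eta_t-\eta_s|^2\le|t-s|$. This set is convex and complete for the supremum norm. By Kolmogorov's criterion, its elements are admissible and $\omega$ is bounded on it.

For such $X$, the function $\Phi(X)$ is $K$-Lipschitz in time. Write $P_2(C)=\sum_nc_nC^n$. The new noise has the same $L^2$ inner products as

$$\bigoplus_n\sqrt{c_n}\,J(x_t)^{\otimes n}, \tag{A.2}$$

so its increments have variance at most $K|t-s|^2$. For small $\tau$, the map $\Phi$ thus preserves the set, and it is a contraction by (6). This proves local existence. Uniqueness on any interval follows from (6) and Gronwall's lemma.

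## Appendix B. Smoothness of the solution

We prove Lemma 3 by Cauchy's method of majorants. Each time derivative brings a factor with Gaussian tails, so we use norms that keep track of the growth of moments.

### B.1. Norms

Let $Z(t,s)$ be a random function on the triangle $0\le s\le t\le T$. Functions of one time are included. Let $\|Z\|_{k,p}$ be the supremum of $\|\partial_{e_1}\cdots\partial_{e_k}Z\|_{L^p}$ over the triangle and over directions $e_i\in[-1,1]^2$. With $a_k(p)=(p(k+1))^{(k+1)/2}$, define

$$\langle Z\rangle_k=\sup_{p\ge2}\frac{\|Z\|_{k,p}}{(pk)^{k/2}},\qquad [Z]_k=\sup_{p\ge2}\frac{\|Z\|_{k,p}}{a_k(p)}.$$

In particular, $\langle Z\rangle_0$ is the $L^\infty$ norm. We form the formal series $\langle Z\rangle=\sum_k\langle Z\rangle_ky^k/k!$ and $[Z]=\sum_k[Z]_ky^k/k!$, and write $\ll$ for inequality between all coefficients. We also set

$$\alpha=\sum_{k\ge1}\langle x\rangle_k\,y^k/k!.$$

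The function $k\mapsto(k+1)\log(k+1)$ is convex and vanishes at zero, hence superadditive. For $p\ge2$ this gives the first of the two inequalities below, and the second is immediate:

$$a_i(2)\,a_j(p)\le2a_{i+j}(p),\qquad \sqrt p\,a_k(2)\le2a_k(p). \tag{B.1}$$

### B.2. Rules

**(a) Products.** We have $[ZZ']\ll[Z]\langle Z'\rangle$. To see this, consider a Leibniz term with $i+j=k$ derivatives, and apply Hölder's inequality with exponents $p(k+1)/(i+1)$ and $p(k+1)/j$. If $Z'$ is deterministic, (B.1) also gives $[ZZ']\ll2[Z][Z']$. Clearly $[\mathbb EZ]\ll[Z]$.

**(b) Composition.** For $g\in\{F,F',J,J'\}$,

$$[g(x)]\ll K(1-2A\alpha)^{-1}.$$

Indeed, the supremum of a bounded Gaussian process has Gaussian tails (Fernique's theorem). So (H1) and Lemma 1 give $\|g^{(j)}(x_t)\|_{L^p}\le K(2A)^jj!\sqrt p$. A term of Faà di Bruno's formula has the form $g^{(j)}(x)\prod_i\partial^{k_i}x$, with $\sum_i k_i=k$. Apply Hölder's inequality with exponent $p(k+1)$ for the first factor and $p(k+1)/k_i$ for the others. The term is then bounded by
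$$K(2A)^jj!\,a_k(p)\prod_i\langle x\rangle_{k_i}.$$
Summing these terms gives the claim.

**(c) Integrals.** In an integral from $s$ to $t$, substitute $t'=s+v(t-s)$. The maps sending $(t,s)$ to $(t,t')$, $(t',s)$ or $(t',t')$ are linear, and preserve both the triangle and the square $[-1,1]^2$. They do not increase the norms. The prefactor satisfies $\langle t-s\rangle\ll T+2y$. The integral therefore only costs a factor $T+2y$. The same holds for integrals from $0$ to $t$.

**(d) Noise.** The $L^2$ norm of a tensor product is the product of the $L^2$ norms. Apply Leibniz's rule to (A.2), and use $\|\cdot\|_{L^p}\le\sqrt p\,\|\cdot\|_{L^2}$ for Gaussian variables. The two inequalities (B.1) give

$$[\eta]\ll2\sum_n\sqrt{c_n}\,\big(2[J(x)]\big)^n.$$

**(e) Closure.** By (a), $[m]\ll[J(x)]$ and $[\chi]\ll[J'(x)]\langle r\rangle$. The Cauchy-Schwarz inequality and (B.1) give $[C]\ll2[J(x)]^2$. By (a) again, $[b]$ and $[M]$ are majorized by polynomials in these three series.

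### B.3. Closing the estimate

The definitions imply

$$\langle x\rangle_{k+1}\le[\dot x]_k,\qquad\langle r\rangle_{k+1}\le[\partial_tr]_k+[\partial_sr]_k.$$

We apply rules (a)–(e) to the right-hand sides of (2) and (A.1). This gives a polynomial $Q$ with non-negative coefficients such that

$$\frac{d\alpha}{dy},\ \frac{d\langle r\rangle}{dy}\ \ll\ Q\big(y,(1-2A\alpha)^{-1},\langle r\rangle\big),\qquad\alpha(0)=0,\quad\langle r\rangle_0\le K. \tag{B.2}$$

These relations bound the coefficients of order $k+1$ in terms of those of order at most $k$.

The same induction shows that the derivatives exist. The functions $x$ and $r$ are continuous in every $L^p$, by Appendix A. Suppose they are $C^k$ in every $L^p$. All derivatives of $F$ and $J$ along the path have moments of every order, so the right-hand sides of (2) and (A.1) are also $C^k$. Hence $x$ and $r$ are $C^{k+1}$.

Replacing $\ll$ by equality in (B.2) gives an ordinary differential system that is analytic near its initial point. Its solution has a positive radius of convergence, and by induction it majorizes $\alpha$ and $\langle r\rangle$. Consequently $[Z]_k\le K^{k+1}k!$ for $Z=J(x),\eta,m,C,\chi,b,M$. Taking $p=2$ yields

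$$\|Z\|_{k,2}\le K^{k+1}k!\,a_k(2)\le K'^{\,k+1}k!^{3/2}.$$

The bounds on the whole square follow from $C=\mathbb E[J(x_t)J(x_s)]$ and $\Gamma=\mathbb E[\eta_t\eta_s]$. ∎

## Appendix C. Numerical integration of one trajectory

In reduced variables, equation (2) reads

$$\frac{dx}{du}=\tau\Big[F(x)+f(u)+\tau\int_0^uM\big(u,v=u'/u\big)\,J(x(u'))\,du'\Big].$$

On each cell, $f$ and $M$ are polynomials of degree less than $\ell^8$ in each variable. By section 4.4, $|f|\le\ell^9$ and $|M|\le B$. We need the trajectory at polynomially many times, possibly with one kick of size $e^{-\ell^5}$ at a time $u_iv_j$.

### C.1. Method

We keep $x$ constant until $u=e^{-3\ell^5}$. From a mesh point $\bar u$ we then advance by $\bar u\ell^{-20}/2$, stopping earlier at a cell boundary or at the kick. This takes polynomially many steps.

On each step, let $y$ solve the equation from the current value, with the stored past of $J$ in the memory term. We store the Taylor polynomials of degree $\ell^6$ of $y$ and of $J(y)$. Their coefficients are obtained recursively, by composing power series and integrating polynomials. The cost is polynomial in $\ell$.

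### C.2. Error

Consider the complex disc $|u-\bar u|\le\bar u\ell^{-20}$. There, $u$ lies within $\ell^{-20}$ of the current cell. The ratio $u'/u$ lies within $2\ell^{-20}$ of $[0,1]$, for $u'$ in $[0,\bar u]$ or on the segment from $\bar u$ to $u$.

By Bernstein's inequality, a polynomial of degree $q$ grows by at most a constant factor within relative distance $q^{-2}$ of an interval. Hence $|f|\le K\ell^9$ and $|M|\le K$ on these sets. By (H1) and Lemma 1, $F$ and $J$ are bounded by $K\ell^9$ within distance $1/(2A)$ of the exact unkicked trajectory.

Assume inductively that the computed path is within $1/(4A)$ of this trajectory up to $\bar u$. Since $K\ell^9\ell^{-20}\ll1$, the Picard map is a contraction on holomorphic functions on the disc that stay within $1/(8A)$ of the starting value. So $y$ is holomorphic on the disc, and $dy/du$ and $J(y)$ are bounded by $K\ell^9$. On the half disc, the Taylor remainders of $y$, $dy/du$ and $J(y)$ are at most $K\ell^92^{-\ell^6}$.

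The computed path therefore solves (2) exactly, with an additional field of $L^1$ norm at most $\ell^K(e^{-3\ell^5}+2^{-\ell^6})$. By Lemma 1 and Cauchy's inequality, its error is at most $e^{-2\ell^5}$, with or without the kick. The kick itself moves the trajectory by at most $Ke^{-\ell^5}$, so the induction closes.

Finally, we compute $J'(x_t)r(t,s)$ as the difference between the kicked and unkicked values of $J(x_t)$, divided by $e^{-\ell^5}$. By Lemma 1, the error is at most $\ell^Ke^{-\ell^5}$. ∎
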